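\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[A short proof for a 3D stochastic Euler equation]
{Well-posedness and blow-up criterion for a 3D stochastic Euler fluid equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Crisan, Flandoli and Holm
on the 3D Euler equation with Lie transport noise: an initial vorticity in $W^{2,2}$
generates a unique maximal solution, which obeys the Beale-Kato-Majda criterion.
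Each Galerkin approximation is stopped when its own Beale-Kato-Majda integral reaches
a given level. These stopping times converge, so that existence, maximality and the
blow-up criterion all come from one passage to the limit.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of two results of Crisan, Flandoli and Holm \cite{CFH}
on the stochastic Euler model of \cite{Holm}. One is the existence and uniqueness of a
maximal regular solution. The other is the stochastic counterpart of the
Beale-Kato-Majda (BKM) blow-up criterion \cite{BKM}. We obtain both in the original
solution class, with no additional assumption on the noise.

\medskip\paragraph{\bf The stochastic vorticity equation.}
The model accounts for unresolved scales of motion by moving the fluid particles with
the random velocity $v\,dt+\sum_k\xi_k\circ dB^k_t$. Here the $\xi_k$ are given
divergence-free fields and the $B^k$ are independent Brownian motions. Conservation of
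circulation along this motion leads to the following equation for $\omega=\curl v$:
\begin{equation}\label{strat}
d\omega+\Lie_v\omega\,dt+\sum_{k=1}^\infty\Lie_{\xi_k}\omega\circ dB^k_t=0,
\qquad \Lie_uf:=u\cdot\nabla f-f\cdot\nabla u .
\end{equation}

Without noise, one bounds approximate solutions in a high norm and shows that they are
Cauchy in $L^2$, see \cite[Chapter 3]{MB}. With noise, the bounds hold only up to random
times, which depend on the approximation and might shrink to zero. A cut-off in
$\|\nabla v\|_\infty$ removes these times. However, it spoils the Cauchy estimate, since
it is not a Lipschitz function of $\omega\in L^2$.

In \cite{CFH} the cut-off is combined with a hyperviscosity $\nu\Delta^5$, tightness, the
Skorokhod and Gy\"ongy-Krylov theorems, and a uniqueness argument for the truncated
equation. The BKM criterion is then proved separately. Later approaches include the
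Lagrangian one of \cite{FL} and the rough path one of \cite{CHLN}; the latter gives the
BKM criterion for finitely many $\xi_k$.

Two works are closest to ours, and both treat equations which we do not consider.
Tang and Wang \cite{TW}, see also \cite{ART}, give an abstract theory which needs no
compactness. They keep a cut-off, and therefore estimate differences in a norm strong
enough to control the growth of the high norm. Goodair \cite{G25} takes an inviscid limit
up to hitting times. He uses his extension \cite{G24} of a convergence lemma of
Glatt-Holtz and Ziane \cite{GZ}, which requires an equicontinuity estimate at stopping
times. At the regularity considered here, \cite{G25} assumes
$\sum_k\|\xi_k\|^2_{W^{8,\infty}}<\infty$ and characterises blow-up through
$\int\|v\|_{W^{1,\infty}}dt$.

\medskip\paragraph{\bf Main results.}
We work on $\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$ and let the $\xi_k$ satisfy the
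assumptions of \cite{CFH}, see Subsection \ref{s-assump}. The results to be proved are
the following.

\begin{theorem}[Existence and uniqueness, \cite{CFH}]\label{T1}
For each divergence-free, zero mean $\omega_0\in W^{2,2}(\mathbb{T}^3;\mathbb{R}^3)$,
equation \eqref{strat} has a unique maximal solution $(\tau_{\max},\omega)$ starting from
$\omega_0$, with paths in $C([0,\tau_{\max});W^{2,2})$.
\end{theorem}

\begin{theorem}[Beale-Kato-Majda criterion, \cite{CFH}]\label{T2}
Almost surely on $\{\tau_{\max}<\infty\}$,
\[
\int_0^{\tau_{\max}}\|\omega(t)\|_\infty\,dt=\infty ,
\]
and hence both $\|\omega(t)\|_\infty$ and $\|\omega(t)\|_{W^{2,2}}$ are unbounded as
$t\uparrow\tau_{\max}$.
\end{theorem}

We use the plain Galerkin approximations $\omega^n$ and two observations.

First, we stop $\omega^n$ when the \emph{clock} $\int_0^t(1+\|\omega^n\|_\infty)\,ds$
reaches $R$. The BKM estimate bounds $\omega^n$ in $W^{2,2}$ up to this time. The clock
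runs at speed at least one, so its hitting time, unlike that of a norm, is a Lipschitz
function of the path. Thus the $L^2$ Cauchy estimate makes the stopping times converge
along with the solutions. In the limit the clock still reads $R$, and this is the BKM
criterion.

Second, continuity in $W^{2,2}$ requires It\^o's formula for a regularised norm, as in
\cite{ART,TW}. This usually calls for double commutator estimates with mollifiers, see for
instance \cite{Pang}. We regularise instead by the quadratic $K$-functional of the pair
$(W^{2,2},L^2)$, which inherits the bounds known in these two spaces by Pythagoras' theorem.

The underlying energy estimates are those of \cite{BKM,CFH,MB}, and we prove them again
below. Our contribution is the use of the two observations above. With them, the proof
needs no cut-off, viscosity, compactness argument, convergence lemma for stopped
processes, smoothing of the data, or gluing of solutions.

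\medskip\paragraph{\bf Plan of the paper}
\begin{itemize}
\item Section \ref{s2} fixes the notation and assumptions, and states the result in
precise form.
\item Section \ref{s3} proves local uniqueness, constructs the solution, and deduces
Theorems \ref{T1} and \ref{T2}.
\item Section \ref{s4} supplies the \textit{a priori} estimate, the continuity in time,
and the bounds on Lie derivatives.
\end{itemize}

\section{Assumptions and main results}\label{s2}

\subsection{Setting and notation}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, $\|\cdot\|_\infty$ for
the supremum norm, and
\[
\|f\|_s^2=|\widehat f(0)|^2+\sum_{p\in\mathbb{Z}^3\setminus\{0\}}|2\pi p|^{2s}|\widehat f(p)|^2
\]
for the norm of $W^{s,2}$. In particular, $\|\cdot\|_0$ is the $L^2$ norm. The subspace of
divergence-free fields with zero mean is $W^{s,2}_\sigma$. For $f\in W^{s,2}_\sigma$, the
velocity $v_f=\curl(-\Delta)^{-1}f$ satisfies $\curl v_f=f$ and $\|v_f\|_{s+1}=\|f\|_s$.

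The Sobolev embedding $W^{7/4,2}\subset L^\infty\cap W^{1,4}$ and H\"older's inequality give
\begin{equation}\label{prod}
\|\partial^\alpha f\,\partial^\beta g\,\partial^\gamma h\|_0\le C\|f\|_2\|g\|_2\|h\|_2,
\qquad|\alpha|+|\beta|+|\gamma|\le2,
\end{equation}
where $h=1$ is allowed, and
\begin{equation}\label{Lbd}
\|\Lie_uf\|_s\le C\|u\|_3\|f\|_{s+1},\qquad s=0,1,2 .
\end{equation}
If $u\in W^{4,2}$, then $\Lie_u$ also maps $W^{4,2}$ to $W^{3,2}$. If $u$ and $f$ are
divergence-free, then $\Lie_uf=\curl(f\times u)$ is divergence-free and has zero mean.

The $B^k$ are independent Brownian motions on a filtered probability space satisfying the
usual conditions. As in \cite{CFH}, equation \eqref{strat} is understood in its It\^o form.
With $\Lie_k=\Lie_{\xi_k}$, this is
\begin{equation}\label{ito}
d\omega=F(\omega)\,dt-\sum_k\Lie_k\omega\,dB^k_t,\quad\omega(0)=\omega_0,
\qquad F(f):=-\Lie_{v_f}f+\frac12\sum_k\Lie_k^2f .
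\end{equation}

Besides It\^o's formula, we use two facts about continuous local martingales, see
\cite{RY}. If $M\ge0$ and $M_0$ is deterministic, then
$\PP(\sup_tM_t\ge\lambda)\le M_0/\lambda$. If $M^n_0=0$ and the quadratic variations
$[M^n]_T$ tend to zero in probability, then so does $\sup_{t\le T}|M^n_t|$. The first fact
gives the only form of Gr\"onwall's lemma that we need.

\begin{lemma}\label{gron}
Let $X\ge0$ satisfy $dX=a\,dt+dM$, where $X_0$ is deterministic and $M$ is a continuous
local martingale. Suppose that $a\le cX$ for a progressively measurable, locally
integrable process $c\ge0$. Then, for $\lambda>0$,
\[
\PP\Big(\sup_t\,e^{-\int_0^tc\,ds}X_t\ge\lambda\Big)\le X_0/\lambda .
\]
\end{lemma}

\begin{proof}
By the product rule, $0\le e^{-\int_0^tc}X_t\le X_0+\int_0^te^{-\int_0^rc}\,dM_r$. The
right hand side is thus a nonnegative local martingale.
\end{proof}

\subsection{Assumptions on the noise and bounds on Lie derivatives}\label{s-assump}
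Throughout, the fields $\xi_k\in W^{4,2}$ are divergence-free and
\begin{equation}\label{H}
\sum_k\kappa(\xi_k)<\infty,\qquad\text{where }\kappa(\xi):=\|\xi\|_3^2+\|\xi\cdot\nabla\xi\|_3 .
\tag{H}
\end{equation}
Lemma \ref{compare} below shows that this follows from the assumptions of \cite{CFH}. By
\eqref{Lbd} and \eqref{H}, for $f\in W^{2,2}_\sigma$,
\begin{equation}\label{Fbd}
\|F(f)\|_0\le C(1+\|f\|_2)\|f\|_2,\qquad\sum_k\|\Lie_kf\|_1^2\le C\|f\|_2^2 .
\end{equation}
Constants may depend on $\sum_k\kappa(\xi_k)$ and $\|\omega_0\|_2$. In estimates which
display their dependence on a single field $u$ or $\xi$, they are absolute.

We treat the levels $s=0$ and $s=2$ together. Put $A_0=I$, $A_2=\Delta$ and
$(f,g)_s=\langle A_sf,A_sg\rangle$, so that $(\cdot,\cdot)_s$ is the inner product of
$W^{s,2}_\sigma$. Define $S_s$ by
\begin{equation}\label{defS}
A_s\Lie_uf=u\cdot\nabla A_sf+S_s(u,f).
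\end{equation}
Then $S_0(u,f)=-f\cdot\nabla u$ and, with summation over $i$,
\begin{equation}\label{S2}
S_2(u,f)=\Delta u\cdot\nabla f+2\partial_iu\cdot\nabla\partial_if-\Delta f\cdot\nabla u
-2\partial_if\cdot\nabla\partial_iu-f\cdot\nabla\Delta u .
\end{equation}
By the Sobolev embedding and \eqref{prod},
\begin{equation}\label{Sbd}
\|S_s(u,f)\|_0\le C\|u\|_3\|f\|_s .
\end{equation}
If $u\in W^{3,2}$ is divergence-free, then $u\cdot\nabla$ is antisymmetric in $L^2$.
Hence, for $f,g\in W^{s+1,2}$,
\begin{equation}\label{first}
(\Lie_uf,g)_s+(f,\Lie_ug)_s=\langle S_s(u,f),A_sg\rangle+\langle A_sf,S_s(u,g)\rangle .
\end{equation}

The noise enters the drift of $\|\omega\|_s^2$ through the quantities
\[
Q_s(\xi,f):=(\Lie_\xi^2f,f)_s+(\Lie_\xi f,\Lie_\xi f)_s .
\]
That they lose no derivatives was shown in \cite{CFH}, where related estimates of Gy\"ongy
and Krylov are also cited. We need the following version, with an explicit constant.

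\begin{lemma}\label{cancel}
Let $s\in\{0,2\}$, let $\xi\in W^{4,2}$ be divergence-free, and let $f\in W^{s+2,2}$. Then
\[
|Q_s(\xi,f)|\le C\kappa(\xi)\|f\|_s^2 .
\]
\end{lemma}

In \cite[Section 2.2]{CFH} the $\xi_k$ are divergence-free and of class $C^4$. Among other
conditions, they are assumed to satisfy
\begin{equation}\label{CFHass}
\sum_k\|\xi_k\|_3^2<\infty,\qquad
Q_2(\xi_k,f)\le C_k\|f\|_2^2,\qquad\sum_kC_k<\infty,
\end{equation}
with constants $C_k\ge0$, for all zero mean $f\in W^{4,2}(\mathbb{T}^3;\mathbb{R}^3)$.

\begin{lemma}\label{compare}
For divergence-free fields $\xi_k\in W^{4,2}$, condition \eqref{CFHass} implies \eqref{H}.
\end{lemma}

Both lemmas are proved in Subsection \ref{s-lie}. The second serves only to match
hypotheses. It is not needed if $\sum_k\|\xi_k\|_4^2<\infty$, for example if there are
finitely many $\xi_k$, because \eqref{H} is then immediate.

\subsection{Statement of the main result}

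The notions of solution are those of \cite{CFH}.

\begin{definition}[Local and maximal solutions]
A local solution is a pair $(\rho,\omega)$ such that $\rho$ is a finite stopping time,
$\omega(\cdot\wedge\rho)$ is adapted and has continuous paths in $W^{2,2}_\sigma$, and the
integral form of \eqref{ito} holds in $L^2$ on $[0,\rho]$.

A solution is a pair $(\tau,\omega)$ such that $\tau>0$ is an increasing limit of stopping
times $\rho_j$ for which $(\rho_j,\omega)$ is a local solution. It is maximal if
$\tau'\le\tau$ almost surely for every solution $(\tau',\omega')$ that agrees with it on
$[0,\tau\wedge\tau')$.
\end{definition}

Theorems \ref{T1} and \ref{T2} are consequences of the following statement.

\begin{theorem}\label{main}
Assume \eqref{H} and let $\omega_0\in W^{2,2}_\sigma$. There are stopping times
$0<\tau_1<\tau_2<\cdots$, with limit $\tau_{\max}$, and a process $\omega$ on
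$[0,\tau_{\max})$ with the following properties.

i) For each integer $R\ge1$, the pair $(\tau_R,\omega)$ is a local solution, and almost surely
\begin{equation}\label{clockid}
\int_0^{\tau_R}\big(1+\|\omega(t)\|_\infty\big)\,dt=R .
\end{equation}

ii) If $(\rho,\omega')$ is any local solution, then almost surely $\rho<\tau_{\max}$ and
$\omega'=\omega$ on $[0,\rho]$.
\end{theorem}

\section{Proofs of the main results}\label{s3}

Let $P_n$ be the projection onto the Fourier modes $|p|\le n$, so that
$\|f-P_nf\|_0\le n^{-1}\|f\|_1$. The Galerkin equation is
\begin{equation}\label{gal}
d\omega^n=P_nF(\omega^n)\,dt-\sum_kP_n\Lie_k\omega^n\,dB^k_t,\qquad\omega^n(0)=P_n\omega_0 .
\end{equation}
It is an SDE with locally Lipschitz coefficients in the finite dimensional space
$P_nW^{0,2}_\sigma$. Its only nonlinear term conserves the energy
$\langle f,(-\Delta)^{-1}f\rangle$, because
$\langle\Lie_{v_f}f,(-\Delta)^{-1}f\rangle=\langle f\times v_f,v_f\rangle=0$. Hence it has
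a unique global solution $\omega^n$. With the conventions $P_\infty=I$ and $1/\infty=0$,
equation \eqref{ito} is the case $n=\infty$ of \eqref{gal}.

\subsection{Stability and local uniqueness}\label{s-uniq}

\begin{proposition}\label{stab}
Let $1\le n\le m\le\infty$, let $K,T>0$ be constants, and let $\rho\le T$ be a stopping
time. Suppose that on $[0,\rho]$ the processes $f$ and $f'$ solve \eqref{gal} with indices
$n$ and $m$, and that $\|f\|_2,\|f'\|_2\le K$ there. Then, for $\delta>0$,
\[
\PP\Big(\sup_{t\le\rho}\|f(t)-f'(t)\|_0^2\ge\delta\Big)\le\frac{C_{K,T}}{n\delta}.
\]
\end{proposition}

\begin{proof}
Put $w=f-f'$. By It\^o's formula, the drift of $\|w\|_0^2$ is
\[
2\langle F(f),P_nw\rangle-2\langle F(f'),P_mw\rangle+\sum_k\|P_n\Lie_kf-P_m\Lie_kf'\|_0^2 .
\]
By \eqref{Fbd} and $\|w\|_1\le2K$, deleting the projections changes this by at most
$C_K/n$. What is left is
\[
-2\langle\Lie_{v_w}f,w\rangle-2\langle\Lie_{v_{f'}}w,w\rangle+\sum_kQ_0(\xi_k,w).
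\]
Each of these three terms is at most $C_K\|w\|_0^2$. For the first, use
\[
\|\Lie_{v_w}f\|_0\le\|v_w\|_{L^4}\|\nabla f\|_{L^4}+\|f\|_\infty\|\nabla v_w\|_0\le CK\|w\|_0 .
\]
For the second use \eqref{first} and \eqref{Sbd}, and for the third use Lemma
\ref{cancel}. So $X=\|w\|_0^2+1/n$, stopped at $\rho$, has drift at most $C_KX$. Since
$X_0\le C/n$, Lemma \ref{gron} gives the claim.
\end{proof}

Apply this with $n=m=\infty$ to two local solutions, stopped when either norm reaches $K$,
and let $K,T\to\infty$. We obtain \emph{local uniqueness}: two local solutions
$(\rho,\omega)$ and $(\rho',\omega')$ almost surely agree on $[0,\rho\wedge\rho']$.

\subsection{Existence of the solution}

For finite $n$ and integers $R\ge0$, define
\[
Y^n(t)=\int_0^t\big(1+\|\omega^n(r)\|_\infty\big)\,dr,\qquad
\tau^n_R=(Y^n)^{-1}(R),\qquad
K^n_R=\sup_{t\le\tau^n_R}\|\omega^n(t)\|_2 .
\]
Each $\tau^n_R$ is a stopping time and $\tau^n_R\le R$. We use two propositions, whose
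proofs are given in Section \ref{s4}.

\begin{proposition}\label{apriori}
For all $n$, $R$ and $K>0$, one has $\PP(K^n_R>K)\le Ce^{CR}/\log(e+K^2)$.
\end{proposition}

\begin{proposition}\label{cont}
Let $\rho$ be a bounded stopping time. Suppose that $\omega(\cdot\wedge\rho)$ is adapted,
that almost every path is continuous in $L^2$ and bounded in $W^{2,2}_\sigma$, and that
\eqref{ito} holds in $L^2$ on $[0,\rho]$. Then almost every path is continuous in
$W^{2,2}_\sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, part i)]
\textbf{Step 1} (Cauchy property). We claim that, for each $R$,
\[
D^{n,m}_R:=\sup_{t\le\tau^n_R\wedge\tau^m_R}\|\omega^n(t)-\omega^m(t)\|_{7/4}
\longrightarrow0\quad\text{in probability as }n,m\to\infty .
\]
Fix $K>\|\omega_0\|_2$. Let $\rho$ be the minimum of $R$ and the first time at which
$\|\omega^n\|_2$ or $\|\omega^m\|_2$ reaches $K+1$. On the event
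$\{K^n_R\le K,\ K^m_R\le K\}$ we have $\tau^n_R\wedge\tau^m_R\le\rho$, and by interpolation
\[
D^{n,m}_R\le(2K)^{7/8}\sup_{t\le\rho}\|\omega^n(t)-\omega^m(t)\|_0^{1/8}.
\]
The right hand side tends to zero in probability, by Proposition \ref{stab}. By
Proposition \ref{apriori}, the complementary event has small probability for large $K$,
uniformly in $n$ and $m$. This proves the claim.

Choose $n_1<n_2<\cdots$ with $\PP(D_j^{n_j,n_{j+1}}>2^{-j})\le2^{-j}$. Since $D_R^{n,m}$
increases with $R$, the Borel-Cantelli lemma shows that almost surely
\begin{equation}\label{sum}
\sum_jD_R^{n_j,n_{j+1}}<\infty\qquad\text{for every }R .
\end{equation}
From now on, $n$ runs through this subsequence.

\textbf{Step 2} (the stopping times converge). Suppose that $\tau^n_R\le\tau^m_R$. Since
$Y^m$ has slope at least one and $Y^m(\tau^m_R)=R=Y^n(\tau^n_R)$,
\[
\tau^m_R-\tau^n_R\le Y^m(\tau^m_R)-Y^m(\tau^n_R)=Y^n(\tau^n_R)-Y^m(\tau^n_R)
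\le\int_0^{\tau^n_R}\|\omega^n-\omega^m\|_\infty\,dt .
\]
By symmetry and the Sobolev embedding, in all cases
\[
|\tau^n_R-\tau^m_R|\le CR\,D^{n,m}_R .
\]
By \eqref{sum}, $\tau^n_R$ converges almost surely to a stopping time $\tau_R\le R$, and
$\tau_0=0$.

By Proposition \ref{apriori} and Fatou's lemma, $K_R:=\liminf_nK^n_R$ is almost surely
finite. Moreover
\[
1=Y^n(\tau^n_{R+1})-Y^n(\tau^n_R)\le(1+CK^n_{R+1})(\tau^n_{R+1}-\tau^n_R).
\]
Hence $\tau_{R+1}-\tau_R\ge(1+CK_{R+1})^{-1}>0$ for every $R\ge0$. Put
$\tau_{\max}=\lim_R\tau_R$.

\textbf{Step 3} (the solutions converge). By Step 2, almost surely
$[0,\tau_R]\subset[0,\tau^n_{R+1}]$ for all large $n$. So \eqref{sum}, at level $R+1$,
shows that $\omega^n$ converges in $C([0,\tau_R];W^{7/4,2}_\sigma)$ for every $R$. Call the
limit $\omega$. The process $\omega(\cdot\wedge\tau_R)$ is adapted, and by lower
semicontinuity of the norm,
\begin{equation}\label{bdd}
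\sup_{t\le\tau_R}\|\omega(t)\|_2\le K_{R+1}<\infty .
\end{equation}
The convergence is uniform on $[0,\tau_{R+1}]\times\mathbb{T}^3$, and
$\tau^n_R\to\tau_R<\tau_{R+1}$. Thus we may pass to the limit in $Y^n(\tau^n_R)=R$, which
gives \eqref{clockid}.

\textbf{Step 4} (the equation). Let $\phi$ be a trigonometric polynomial, so that
$P_n\phi=\phi$ for large $n$. With one integration by parts in the terms $\Lie_k^2$, we have
\begin{gather*}
|\langle F(f)-F(f'),\phi\rangle|\le C_\phi(1+\|f\|_1+\|f'\|_1)\|f-f'\|_1,\\
\sum_k\langle\Lie_k(f-f'),\phi\rangle^2\le C_\phi\|f-f'\|_1^2 .
\end{gather*}
Test \eqref{gal} with $\phi$. Uniformly on $[0,\tau_R]$, the time integrals converge almost
surely and the stochastic integrals converge in probability. So $\omega$ satisfies
\eqref{ito} tested with $\phi$. By \eqref{Fbd} and \eqref{bdd}, both integrals in
\eqref{ito} exist in $L^2$, and therefore \eqref{ito} holds in $L^2$ on $[0,\tau_R]$. By
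Proposition \ref{cont}, $(\tau_R,\omega)$ is a local solution.
\end{proof}

\subsection{The Beale-Kato-Majda criterion and maximality}

Letting $R\to\infty$ in \eqref{clockid} gives
\begin{equation}\label{bkm}
\tau_{\max}+\int_0^{\tau_{\max}}\|\omega(t)\|_\infty\,dt=\infty\qquad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, part ii)]
By local uniqueness, $\omega'=\omega$ on $[0,\rho\wedge\tau_R]$ for all $R$. On the event
$\{\tau_{\max}\le\rho\}$, the time $\tau_{\max}$ is finite and $\omega=\omega'$ is bounded
in $W^{2,2}$ on $[0,\tau_{\max})$. By \eqref{bkm}, this event has probability zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Lemma \ref{compare}, Theorem \ref{main} applies. By part i), $(\tau_{\max},\omega)$ is a
solution. By part ii), every solution $(\tau',\omega')$ satisfies $\tau'\le\tau_{\max}$ and
$\omega'=\omega$ on $[0,\tau')$. So $(\tau_{\max},\omega)$ is maximal, and if
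$(\tau',\omega')$ is also maximal, then $\tau'=\tau_{\max}$. Theorem \ref{T2} follows from
\eqref{bkm} and $\|\omega\|_\infty\le C\|\omega\|_2$.
\end{proof}

\section{Technical results}\label{s4}

\subsection{The \textit{a priori} estimate}

We recall two inequalities of \cite{BKM}. For $f\in W^{2,2}_\sigma$ and $v=v_f$,
\begin{equation}\label{classical}
\|S_2(v,f)\|_0\le C\|\nabla v\|_\infty\|f\|_2,\qquad
\|\nabla v\|_\infty\le C(1+\|f\|_\infty)\log(e+\|f\|_2^2).
\end{equation}
For the first, \eqref{S2} and $f=\curl v$ give
$|S_2(v,f)|\le C(|\nabla v||\nabla^3v|+|\nabla^2v|^2)$. It remains to apply the
Gagliardo-Nirenberg inequality
$\|\nabla^2v\|_{L^4}^2\le C\|\nabla v\|_\infty\|\nabla^3v\|_0$.

For the second, write $\nabla v=\sum_{j\ge0}\Pi_j\nabla v$, where $\Pi_j$ is a smooth
Littlewood-Paley projection onto $|p|\sim2^j$. The multiplier of $f\mapsto\nabla v$ is
homogeneous of degree zero and smooth away from the origin. So the kernels of
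$f\mapsto\Pi_j\nabla v$ are bounded in $L^1$, and
$\|\Pi_j\nabla v\|_\infty\le C\|f\|_\infty$. The Cauchy-Schwarz inequality for the Fourier
series also gives $\|\Pi_j\nabla v\|_\infty\le C2^{-j/2}\|f\|_2$. Use the former bound when
$2^j\le e+\|f\|_2^2$, and the latter otherwise.

\begin{proof}[Proof of Proposition \ref{apriori}]
Write $f=\omega^n$ and $v=v_f$. Since $P_n$ is an orthogonal projection in
$W^{2,2}_\sigma$, the drift of $\|f\|_2^2$ is at most
\[
-2(\Lie_vf,f)_2+\sum_kQ_2(\xi_k,f)\le C(1+\|\nabla v\|_\infty)\|f\|_2^2 ,
\]
by \eqref{first}, \eqref{classical} and Lemma \ref{cancel}. Following \cite{CFH}, consider
$X=\log(e+\|f\|_2^2)\ge1$. The logarithm is concave, so the drift of $X$ is at most
\[
C(1+\|\nabla v\|_\infty)\le C(1+\|f\|_\infty)X .
\]
Lemma \ref{gron} gives $\PP(\sup_te^{-CY^n(t)}X_t\ge\lambda)\le C/\lambda$. Since
$Y^n\le R$ on $[0,\tau^n_R]$, the choice $\lambda=e^{-CR}\log(e+K^2)$ proves the claim.
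\end{proof}

\subsection{Continuity in time}

For $\eps>0$ put $J_\eps=(I+\eps\Delta^2)^{-1}$ and $G_\eps=\Delta^2J_\eps$. The operator
$G_\eps$ is bounded and symmetric on $L^2$. For $f\in W^{2,2}_\sigma$ we have
$\langle G_\eps f,f\rangle\uparrow\|f\|_2^2$ as $\eps\downarrow0$. The reason for this
choice is that $\langle G_\eps f,f\rangle$ is the minimum of
$\|g\|_2^2+\eps^{-1}\|h\|_0^2$ over all splittings $f=g+h$. This is the Moreau envelope of
$\|\cdot\|_2^2$, or the quadratic version of Peetre's $K$-functional, see \cite{BL}.

\begin{lemma}\label{env}
Let $f\in W^{2,2}_\sigma$, and let $u\in W^{3,2}$ and $\xi\in W^{4,2}$ be divergence-free.
With $C$ independent of $\eps$,
\begin{gather}
|\langle G_\eps f,\Lie_uf\rangle|\le C\|u\|_3\|f\|_2^2,\qquad
\lim_{\eps\to0}\langle G_\eps f,\Lie_uf\rangle=\langle S_2(u,f),\Delta f\rangle,\label{env1}\\
|\langle G_\eps f,\Lie_\xi^2f\rangle+\langle G_\eps\Lie_\xi f,\Lie_\xi f\rangle|
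\le C\kappa(\xi)\|f\|_2^2 .\label{env2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1} (splittings). Give $W^{2,2}_\sigma\times W^{0,2}_\sigma$ the inner product
\[
\pair{(g,h)}{(g',h')}=(g,g')_2+\eps^{-1}(h,h')_0 ,
\]
with norm $|\cdot|$. Let Lie derivatives act on each component. By \eqref{first} and
\eqref{Sbd}, for $U,V\in W^{3,2}_\sigma\times W^{1,2}_\sigma$,
\begin{equation}\label{pairs}
|\pair{\Lie_uU}{V}+\pair{U}{\Lie_uV}|\le C\|u\|_3|U||V| .
\end{equation}
For $y\in W^{0,2}_\sigma$ put $Ey=(J_\eps y,\,y-J_\eps y)$. Since
$\Delta^2J_\eps y=\eps^{-1}(y-J_\eps y)=G_\eps y$,
\begin{equation}\label{key}
\pair{Ey}{(g',h')}=\langle G_\eps y,g'+h'\rangle .
\end{equation}
In particular, $|Ey|^2=\langle G_\eps y,y\rangle$, and $Ey$ is orthogonal to every pair of
the form $(z,-z)$. Below we write $U=Ef=(g,h)$. Then $g\in W^{6,2}_\sigma$,
$h\in W^{2,2}_\sigma$ and $|U|\le\|f\|_2$.

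\textbf{Step 2} (first order). By \eqref{key} and \eqref{first},
\[
\langle G_\eps f,\Lie_uf\rangle=\pair{U}{\Lie_uU}
=\langle S_2(u,g),\Delta g\rangle+\eps^{-1}\langle S_0(u,h),h\rangle .
\]
As $\eps\to0$ we have $g\to f$ in $W^{2,2}$, and hence
$\eps^{-1}\|h\|_0^2\le\|f\|_2^2-\|g\|_2^2\to0$. Both parts of \eqref{env1} now follow from
\eqref{Sbd}.

\textbf{Step 3} (second order). Write $\Lie=\Lie_\xi$ and $Z=\Lie U-E\Lie f$. Then
$Z=(z,-z)$ with $z=\Lie g-J_\eps\Lie f\in W^{3,2}_\sigma$, and $\Lie Z=(\Lie z,-\Lie z)$.
So $Z$ is orthogonal to $E\Lie f$, and $\Lie Z$ is orthogonal to $U$. By \eqref{pairs},
\[
|Z|^2=\pair{\Lie U}{Z}+\pair{U}{\Lie Z}\le C\|\xi\|_3|U||Z| ,
\]
that is, $|Z|\le C\|\xi\|_3|U|$. By \eqref{key} and Pythagoras' theorem,
\begin{align*}
\langle G_\eps f,\Lie^2f\rangle+\langle G_\eps\Lie f,\Lie f\rangle
&=\pair{U}{\Lie^2U}+|\Lie U|^2-|Z|^2\\
&=Q_2(\xi,g)+\eps^{-1}Q_0(\xi,h)-|Z|^2 .
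\end{align*}
By Lemma \ref{cancel}, the absolute value of this is at most $C\kappa(\xi)|U|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
Let $K=\sup_{t\le\rho}\|\omega(t)\|_2$, which is almost surely finite. It\^o's formula in
$L^2$ gives $d\langle G_\eps\omega,\omega\rangle=a_\eps\,dt+dM^\eps$ on $[0,\rho]$, where
\begin{align*}
a_\eps&=-2\langle G_\eps\omega,\Lie_{v_\omega}\omega\rangle
+\sum_k\big(\langle G_\eps\omega,\Lie_k^2\omega\rangle
+\langle G_\eps\Lie_k\omega,\Lie_k\omega\rangle\big),\\
M^\eps_t&=-2\sum_k\int_0^t\langle G_\eps\omega,\Lie_k\omega\rangle\,dB^k .
\end{align*}
Lemma \ref{env} gives $|a_\eps|\le C(1+K)K^2$. Consider the continuous local martingale
\[
M_t=-2\sum_k\int_0^t\langle S_2(\xi_k,\omega),\Delta\omega\rangle\,dB^k .
\]
By \eqref{env1} and dominated convergence, $[M^\eps-M]_\rho\to0$ almost surely. So, along
some sequence $\eps\to0$, almost surely $M^\eps\to M$ uniformly on $[0,\rho]$.

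Thus $\|\omega(t)\|_2^2-M_t$ is, at every $t\in[0,\rho]$, the limit of the functions
$\langle G_\eps\omega(t),\omega(t)\rangle-M^\eps_t$, which share the Lipschitz constant
$C(1+K)K^2$. Hence $t\mapsto\|\omega(t)\|_2$ is continuous. A path which is continuous in
$L^2$ and bounded in $W^{2,2}$ is weakly continuous in $W^{2,2}$. Weak continuity and
continuity of the norm give strong continuity.
\end{proof}

\subsection{Bounds on Lie derivatives}\label{s-lie}

In this subsection $\xi\in W^{4,2}$ is divergence-free, $\Lie=\Lie_\xi$ and
$T=\xi\cdot\nabla$. The field $b=T\xi=\operatorname{div}(\xi\otimes\xi)$ belongs to
$W^{3,2}$ and has zero mean.

\begin{proof}[Proof of Lemma \ref{cancel}]
By \eqref{Sbd}, it is enough to show that
\begin{equation}\label{sharp}
|Q_s(\xi,f)+\langle S_s(b,f),A_sf\rangle|\le C\|\xi\|_3^2\|f\|_s^2 .
\end{equation}

\textbf{Step 1} (an identity). Write $A=A_s$ and $S=S_s(\xi,\cdot)$, so that
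$A\Lie=TA+S$ by \eqref{defS}. Using twice that $T$ is antisymmetric,
\begin{align*}
Q_s(\xi,f)&=\langle TA\Lie f+S\Lie f,Af\rangle+\langle A\Lie f,TAf+Sf\rangle\\
&=\langle S\Lie f,Af\rangle+\langle TAf+Sf,Sf\rangle\\
&=\langle S\Lie f-TSf,Af\rangle+\|Sf\|_0^2 .
\end{align*}
The last term is at most $C\|\xi\|_3^2\|f\|_s^2$.

\textbf{Step 2} (the Leibniz rule). Consider products of a component of $\nabla\xi$,
another component of $\nabla\xi$, and a component of $f$, with $s$ further derivatives
shared among the three factors. Call a linear combination of these, with absolute
coefficients, a \emph{remainder}. Its $L^2$ norm is at most $C\|\xi\|_3^2\|f\|_s$, by the
Sobolev embedding if $s=0$ and by \eqref{prod} if $s=2$.

Each component of $Sf$ is a combination of products $\partial^\alpha\xi^i\,\partial^\beta f^j$
with $|\alpha|\ge1$ and $|\alpha|+|\beta|=s+1$. For such a product,
\[
T(\partial^\alpha\xi^i\,\partial^\beta f^j)
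=\partial^\alpha b^i\,\partial^\beta f^j+\partial^\alpha\xi^i\,\partial^\beta Tf^j
-([\partial^\alpha,T]\xi^i)\,\partial^\beta f^j-\partial^\alpha\xi^i\,[\partial^\beta,T]f^j .
\]
The last two terms are remainders, because
$[\partial^\alpha,T]=\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma
\partial^\gamma\xi\cdot\nabla\partial^{\alpha-\gamma}$. Hence $TSf=S_s(b,f)+STf$ up to a
remainder. Also $S\Lie f=STf-S(f\cdot\nabla\xi)$, and $S(f\cdot\nabla\xi)$ is a remainder.
So $S\Lie f-TSf=-S_s(b,f)$ up to a remainder, which proves \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $\xi=\xi_k$ and $\lambda=\|b\|_3<\infty$. It is enough to show that
$\lambda\le C(C_k+\|\xi\|_3^2)$, and we may assume $\lambda>0$.

In formula \eqref{S2} for $S_2(b,f)$, the first four terms have $L^2$ norm at most
\[
C(\|\nabla b\|_\infty+\|\nabla^2b\|_{L^4})\|f\|_2\le C\|b\|_{11/4}\|f\|_2 .
\]
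So \eqref{sharp} and \eqref{CFHass} give
\begin{equation}\label{test}
\langle f\cdot\nabla\Delta b,\Delta f\rangle\le C\,\Gamma\,\|f\|_2^2,\qquad
\Gamma:=C_k+\|\xi\|_3^2+\|b\|_{11/4}.
\end{equation}
By density, this holds for all zero mean $f\in W^{2,2}$.

Let $\phi$ be $\cos2\pi x_1$ or $\sin2\pi x_1$, and let $e_i$ be a coordinate vector. Take
$f=\phi e_i+g$, where $g$ is $\lambda^{-1}\phi\,\partial_ib$ minus its mean. Then
$\|f\|_2\le C$ and $\|g\|_\infty\le2\lambda^{-1}\|\nabla b\|_\infty$. With no summation
over $i$,
\begin{align*}
\langle f\cdot\nabla\Delta b,\Delta f\rangle
={}&\lambda^{-1}\|\phi\,\partial_i\Delta b\|_0^2+\langle g\cdot\nabla\Delta b,\Delta f\rangle\\
&+\langle\phi\,\partial_i\Delta b,(\Delta\phi)e_i\rangle
+\lambda^{-1}\langle\phi\,\partial_i\Delta b,[\Delta,\phi]\partial_ib\rangle .
\end{align*}
In absolute value, the last three terms are at most $C\|\nabla b\|_\infty$, $C\|b\|_0$
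(after integration by parts) and $C\|b\|_2$, respectively. So \eqref{test} gives
$\lambda^{-1}\|\phi\,\partial_i\Delta b\|_0^2\le C\Gamma$. Summing over the six choices of
$(\phi,i)$ yields $\lambda\le C\Gamma$. Finally,
$\|b\|_{11/4}\le\|b\|_2^{1/4}\lambda^{3/4}$ and $\|b\|_2\le C\|\xi\|_3^2$. Young's
inequality now gives $\lambda\le C(C_k+\|\xi\|_3^2)$.
\end{proof}

\end{document}
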